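\documentclass[12pt,english]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A note on the sign and the extremal values of the Casimir energy
of a massive scalar field in spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent We consider a scalar field of arbitrary mass and curvature
coupling on $\mathbf{R}^1\times\mathbf{S}^d/G$, for every odd $d\geq3$
and every freely acting group $G$. The Bessel series known for
$\mathbf{S}^3$, and its agreement with high temperature regularization,
extend to all these spaces. We prove that the Casimir energy is negative
whenever $G$ is nontrivial, and that real projective space then gives the
highest value. For a given order $N$ of $G$, the homogeneous lens space is
shown to be the unique minimizer of the Casimir energy, and of the free
energy at any temperature, because it uniquely maximizes the heat trace.
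In three dimensions the magnitude of the energy grows at least as
$N\log N$ and at most as $N^3$, and both rates are attained.
\bigskip \bigskip
\end{abstract}

Some time ago, Elizalde and Tort \cite{ET} obtained by zeta function
methods the vacuum energy of a massive scalar field, with arbitrary
coupling $\xi$, on a three-sphere of radius $r$:
\begin{equation}\label{ET}
E_0=-\frac{\mu_{eff}^2}{4\pi^2r}\sum_{j=1}^\infty\frac{K_2(2\pi j\mu_{eff})}{j^2}
+\frac{\mu_{eff}^3}{2\pi r}\sum_{j=1}^\infty\frac{K_3(2\pi j\mu_{eff})}{j}.
\end{equation}
They thereby confirmed the value they had conjectured from the high
temperature expansion. The result was later extended to spheres of any
dimension, and to $\mu_{eff}^2<0$, by Herdeiro, Ribeiro and Sampaio
\cite{HRS}, who drew attention to the lack of a general understanding of
the sign of the effect. For the quotients of $\mathbf{S}^3$, the massless
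conformal energies are known from the work of Dowker and Banach \cite{DB}
and of Dowker \cite{D1,D2}, and the thermodynamics of homogeneous lens
spaces was studied in Ref.~\cite{Asorey}. Very recently, Martin, Merino,
Poddar and Roby \cite{MMPR} have given massive zeta functions,
determinants and Bessel expansions for homogeneous three-dimensional
quotients. These works evaluate the relevant quantities for given groups.
We know of no result that orders the energies of all spaces of constant
positive curvature, or that fixes their sign for all masses and couplings.

The purpose of this note is to supply such results. Let
$M=\mathbf{S}^d/G$, where $d=2n-1\geq3$ and $G\subset O(2n)$ is a group of
order $N$ acting freely on the sphere. Denote by $L_N$ the homogeneous
lens space, for which $G$ consists of the $N$th roots of unity acting on
$\mathbf{C}^n$ as scalars. Let the mass $m\geq0$ and the coupling $\xi$ be
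subject only to the stability condition $m^2+\xi{\cal R}>0$, with
${\cal R}$ the scalar curvature. We set $\hbar=c=r=1$. After extending
Eq.~(\ref{ET}) to $M$, we shall prove the following.

\medskip\noindent
(A) \emph{If $N\geq2$, then $E_0(M)\leq E_0(\mathbf{RP}^d)<0$, with
equality in the first relation only for $M=\mathbf{RP}^d$. The Casimir
force on $M$ is attractive.}

\medskip\noindent
(B) \emph{Unless $M$ is isometric to $L_N$, one has $E_0(M)>E_0(L_N)$.
The same inequality holds for the free energy at every temperature, and
the reverse one for the heat trace at every time.}

\medskip\noindent
(C) \emph{There is a constant $C>0$, depending only on $d$, $m$ and $\xi$,
such that $E_0(M)\leq-CN(\log N)^{n-1}$ for all $N\geq2$. For $d=3$ this
order of growth is attained. At the other extreme, as $N\to\infty$,}
\begin{equation}\label{lensasym}
E_0(L_N)\sim-\frac{2\zeta(d+1)}{(2\pi)^{d+1}}\,N^d .
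\end{equation}

\medskip
The squared frequencies of the field are the eigenvalues of
$\Delta+\rho^2+a$, where $\Delta\geq0$ is the Laplacian and
\begin{equation}
\rho:=n-1,\qquad a:=\mu_{eff}^2=m^2r^2+\xi d(d-1)-\rho^2>-\rho^2 .
\end{equation}
The kernel of $e^{-t(\Delta+\rho^2)}$ on $\mathbf{S}^d$, multiplied by the
volume of the sphere, depends only on $y=\cos\theta$, with $\theta$ the
geodesic distance. It is given by the classical formula \cite{Camporesi}
\begin{equation}\label{heat}
h_t(y)=\frac{1}{2^\rho\rho!}\,\frac{\partial^\rho}{\partial y^\rho}
\sqrt{\frac{\pi}{t}}\sum_{j=-\infty}^\infty e^{-(\theta+2\pi j)^2/4t}.
\end{equation}
Each further derivative in $y$ produces a positive multiple of the heat
kernel of a sphere with two more dimensions. Since heat kernels are
strictly positive,
\begin{equation}\label{absmon}
h_t^{(k)}(y)>0,\qquad -1\leq y\leq1,\quad k=0,1,2,\ldots
\end{equation}
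Writing $\langle\cdot\rangle$ for the average over unit vectors $x$, the
method of images \cite{DB} gives
\begin{equation}\label{trace}
\Theta_M(t):=\mathrm{Tr}_M\,e^{-t(\Delta+\rho^2)}
=\frac1N\sum_{g\in G}\langle h_t(x\cdot gx)\rangle .
\end{equation}
If $g$ has rotation angles $\theta_1,\ldots,\theta_n$, then
\begin{equation}\label{simplex}
x\cdot gx=\sum_{i=1}^nw_i\cos\theta_i ,
\end{equation}
where $w_i$ is the squared projection of $x$ on the $i$th rotation plane.
The vector $w$ is uniformly distributed on the simplex $w_i\geq0$,
$\sum w_i=1$.

The vacuum energy is one half of the value at $s=-1/2$ of the zeta
function $\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-at}\Theta_M(t)\,dt$. The
terms with $g\neq1$ vanish exponentially as $t\to0$ and need no
continuation. Therefore
\begin{equation}\label{images}
E_0(M)=\frac1N\Big[E_0(\mathbf{S}^d)-\sum_{g\neq1}\langle W(x\cdot gx)\rangle\Big],
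\end{equation}
where, for $y<1$,
\begin{equation}\label{W}
W(y):=\frac{1}{4\sqrt\pi}\int_0^\infty t^{-3/2}e^{-at}h_t(y)\,dt
=\frac1{2\pi}\int_a^\infty\sqrt{\sigma-a}\;R_\sigma(y)\,d\sigma ,
\end{equation}
and $R_\sigma(y):=\int_0^\infty e^{-\sigma t}h_t(y)\,dt$. By
(\ref{absmon}), $W$ and $R_\sigma$ are positive and strictly increasing
in $y$.

Suppose for the moment that $a>0$. The $t$ integration gives
$W=F^{(\rho)}/(2^\rho\rho!)$, with
\begin{equation}\label{F}
F(\cos\theta):=\sum_{j=-\infty}^\infty
\frac{\mu_{eff}K_1(\mu_{eff}|\theta+2\pi j|)}{|\theta+2\pi j|}.
\end{equation}
The only divergent contribution to the energy comes from the term $g=1$,
$j=0$. This term is local, and on $\mathbf{S}^3$ it equals
$-\mu_{eff}^4\Gamma(-2)/16$. We discard it, as in Ref.~\cite{ET}, and mark
with an asterisk the quantities from which it has been removed. By the
Hermite--Genocchi formula, the average of $F^{(\rho)}$ over the simplex is
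$\rho!$ times the divided difference
$F[\cos\theta_1,\ldots,\cos\theta_n]$. We arrive at
\begin{equation}\label{Bessel}
E_0(M)=-\frac{1}{2^\rho N}\Big[\frac{F_*^{(\rho)}(1)}{\rho!}
+\sum_{g\neq1}F[\cos\theta_1(g),\ldots,\cos\theta_n(g)]\Big].
\end{equation}
For $d=3$ and $N=1$ this is $\sum_{j\geq1}f''(2\pi j)$, with
$f(u)=\mu_{eff}K_1(\mu_{eff}u)/u$, which is exactly Eq.~(\ref{ET}).

The agreement with high temperature regularization also survives, by the
standard argument \cite{DK,KE}. At inverse temperature $\beta$ the free
energy is
\begin{equation}\label{free}
{\cal F}(M)=E_0(M)-\frac1{2\sqrt\pi}\sum_{q=1}^\infty\int_0^\infty
t^{-3/2}e^{-at-q^2\beta^2/4t}\,\Theta_M(t)\,dt .
\end{equation}
The local term of $\Theta_M$ gives the Stefan--Boltzmann contribution,
with its mass and curvature corrections. In the remainder $\Theta_M^*$,
which is $O(e^{-\mathrm{const}/t})$, we insert
\[
\sum_{q=1}^\infty e^{-q^2\beta^2/4t}=-\frac12+\frac{\sqrt{\pi t}}{\beta}
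\sum_{p=-\infty}^\infty e^{-4\pi^2p^2t/\beta^2}.
\]
The term $p=0$ gives a multiple of $1/\beta$, and the terms $p\neq0$ are
exponentially small as $\beta\to0$. The term $-1/2$ gives $-E_0(M)$. Thus
(\ref{Bessel}) is precisely the value that cancels the temperature
independent nonlocal term of the high temperature expansion.

To prove (A) we need to compare the energy of the sphere with $W(-1)$. For
$\sigma=\tau^2>0$, Eq.~(\ref{heat}) shows that $2^\rho\rho!\,R_\sigma$ is
the $\rho$th derivative in $y$ of
$(\pi/\tau)\sum_je^{-\tau|\theta+2\pi j|}$. Near $\theta=\pi$ the full
sum, and near $\theta=0$ the sum without $j=0$, equal respectively
\[
\frac{\pi\cosh\tau(\pi-\theta)}{\tau\sinh\pi\tau}
\qquad\mbox{and}\qquad
e^{-\pi\tau}\,\frac{\pi\cosh\tau\theta}{\tau\sinh\pi\tau}.
\]
The reflection $\theta\to\pi-\theta$ changes the sign of $y$, so that
$R^*_\sigma(1)=(-1)^\rho e^{-\pi\tau}R_\sigma(-1)$. Hence
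\begin{equation}\label{sphere}
E_0(\mathbf{S}^d)=\frac{(-1)^n}{2\pi}\int_a^\infty\sqrt{\sigma-a}\;
\kappa(\sigma)R_\sigma(-1)\,d\sigma ,
\end{equation}
with $\kappa(\sigma)=e^{-\pi\sqrt\sigma}$. For $-\rho^2<a\leq0$ we adopt
the renormalization of Ref.~\cite{HRS}, which amounts to the same formula
with $\kappa(\sigma)=\cos\pi\sqrt{-\sigma}$ for $\sigma<0$. Indeed, on
substituting the explicit value
\[
R_\sigma(-1)=\frac{\pi\prod_{j=0}^{\rho-1}(\sigma+j^2)}
{(d-1)!\,\sqrt\sigma\,\sinh\pi\sqrt\sigma},
\]
Eq.~(\ref{sphere}) turns into the odd-dimensional cases of Eqs.~(24) and
(25) of that paper. From here on, $a>-\rho^2$ is again arbitrary.

The essential point is that $|\kappa|\leq1$, with equality only at
isolated points. It follows that $|E_0(\mathbf{S}^d)|<W(-1)$. Since $W$ is
increasing, Eq.~(\ref{images}) gives, for $N\geq2$,
\begin{equation}
E_0(M)\leq-W(-1)+\frac{E_0(\mathbf{S}^d)+W(-1)}{N}
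\leq\frac{E_0(\mathbf{S}^d)-W(-1)}{2}<0 .
\end{equation}
The last fraction is $E_0(\mathbf{RP}^d)$, and the second inequality is
strict for $N>2$. Moreover,
\[
E_0(M)=-\frac1{2\pi N}\int_a^\infty\sqrt{\sigma-a}\;Q(\sigma)\,d\sigma ,
\]
where
\[
Q:=\sum_{g\neq1}\langle R_\sigma(x\cdot gx)\rangle-(-1)^n\kappa R_\sigma(-1)
\geq(N-1-|\kappa|)R_\sigma(-1)\geq0 ,
\]
so that $E_0$ increases with $a$. When the radius is restored, the energy
becomes $E_0/r$, and the force is
$-\partial_r(E_0/r)=r^{-2}(E_0-2m^2r^2\partial_aE_0)<0$. This proves (A).

We turn to (B), which is the main result. Let $h$ be a smooth function on
$[-1,1]$ all of whose derivatives are positive. Let a group $G$ of order
$N$ act orthogonally on a Euclidean space $V$, with no $g\neq1$ fixing a
nonzero vector. Define
\begin{equation}
T(G,V):=\sum_{g\in G}\langle h(x\cdot gx)\rangle ,\qquad
H(N):=\sum_{j=0}^{N-1}h\Big(\cos\frac{2\pi j}{N}\Big).
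\end{equation}
We claim that
\begin{equation}\label{key}
T(G,V)\leq H(N),
\end{equation}
\emph{with equality only if $G$ is cyclic and a generator has all its
rotation angles equal up to sign.} For $h=h_t$ and $V=\mathbf{R}^{2n}$ the
two sides are $N\Theta_M$ and $N\Theta_{L_N}$, and equality means that $M$
is isometric to $L_N$.

The cyclic case is easy. For $N\leq2$ there is nothing to prove. For
$N\geq3$ a generator has angles $2\pi q_i/N$, with each $q_i$ prime to
$N$. By (\ref{simplex}) and the convexity of $h$,
\[
\sum_{j=0}^{N-1}h\Big(\sum_iw_i\cos\frac{2\pi q_ij}{N}\Big)
\leq\sum_iw_i\sum_{j=0}^{N-1}h\Big(\cos\frac{2\pi q_ij}{N}\Big)=H(N).
\]
As $h$ is strictly convex, equality holds exactly when all the numbers
$\cos(2\pi q_i/N)$ coincide. For noncyclic groups we shall need two
auxiliary inequalities.

The first one states that \emph{$H$ is strictly convex}:
\begin{equation}\label{convex}
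H(k+1)+H(k-1)-2H(k)>0,\qquad k\geq2 .
\end{equation}
We use Hermite interpolation, in the manner of Cohn and Kumar \cite{CK}.
Regard the left side as a linear functional $\Lambda(h)$. If $P$ is a
polynomial of degree less than $l$, then
$\sum_{j=0}^{l-1}P(\cos(2\pi j/l))$ is $l$ times the mean of
$P(\cos\theta)$ over the circle. So $\Lambda$ annihilates polynomials of
degree at most $k-2$. Choose $P$ of that degree interpolating $h$ at the
$k-1$ nodes $y_j=\cos(2\pi j/k)$, $1\leq j\leq k-1$, counted with
multiplicity. Each node is double, except for $y=-1$ when $k$ is even.
Hence, for some $\eta\in[-1,1]$ depending on $y$,
\[
h(y)-P(y)=\frac{h^{(k-1)}(\eta)}{(k-1)!}\prod_{j=1}^{k-1}(y-y_j)\geq0 ,
\]
with equality only at the nodes. In $\Lambda(h)=\Lambda(h-P)$ the point
$y=1$ has total weight zero, and the remaining points of negative weight
are nodes. The point $\cos(2\pi/(k+1))$ has positive weight and is not a
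node. This proves (\ref{convex}).

The second one states that \emph{if $g\in G$ has zero trace and order at
most $k$, then for every $\varphi$}
\begin{equation}\label{traceless}
\langle h(x\cdot gx)\rangle<\frac1k\sum_{j=0}^{k-1}
h\Big(\cos\Big(\varphi+\frac{2\pi j}{k}\Big)\Big).
\end{equation}
Here $g\neq\pm1$. The only possible involution in $G$ is $-1$, so
$k\geq3$ and $g$ has no real eigenvalue. Its rotation angles therefore
differ from $0$ and $\pi$ by at least $\pi/k$. The variable $y=x\cdot gx$
thus lies in $[-b,b]$, with $b=\cos(\pi/k)$, and its mean is
$\mathrm{tr}\,g/\dim V=0$. We first show that
\begin{equation}\label{arcsine}
\langle h(x\cdot gx)\rangle<\frac1{2\pi}\int_0^{2\pi}h(b\cos\theta)\,d\theta .
\end{equation}
If $y$ vanishes identically, this is Jensen's inequality. Otherwise, by
(\ref{simplex}) and the Brunn--Minkowski theorem, $y$ has a bounded
log-concave density $p$. The density
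$p_0(y)=\pi^{-1}(b^2-y^2)^{-1/2}$ of $b\cos\theta$ is log-convex and
unbounded. The set where $p>p_0$ is therefore an interval of positive
length. Following Karlin and Novikoff \cite{KN}, let $\ell$ be the affine
function that agrees with $h$ at its endpoints. Then
$(h-\ell)(p-p_0)\leq0$, strictly inside the interval. Also
$\int\ell\,(p-p_0)=0$, because both densities have mean zero. This gives
(\ref{arcsine}).

Now the circle of radius $b$ is inscribed in the regular polygon with
vertices $v_j=e^{i(\varphi+2\pi j/k)}$. Any point $z$ of the circle is a
convex combination $\sum_j\lambda_jv_j$, and then
$e^{2\pi il/k}z=\sum_j\lambda_jv_{j+l}$. By convexity, the mean of
$h(\mathrm{Re}\,e^{2\pi il/k}z)$ over $l=0,\ldots,k-1$ does not exceed the
right side of (\ref{traceless}). Averaging over $z$ and using
(\ref{arcsine}), we obtain (\ref{traceless}).

We can now prove (\ref{key}) by induction on $N$, with strict inequality
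for noncyclic $G$. Suppose that $V=V_1\oplus V_2$ is an invariant
orthogonal decomposition. Write $x=\sqrt w\,x_1+\sqrt{1-w}\,x_2$, where
$w$ and the unit vectors $x_1$, $x_2$ are independent. Convexity gives
\[
T(G,V)\leq\langle w\rangle T(G,V_1)+\langle1-w\rangle T(G,V_2).
\]
We may thus take $V$ irreducible over the reals, and $G$ noncyclic. There
are two cases.

Suppose first that $G$ has a cyclic normal subgroup which is not central,
and let $\alpha$ generate it. The centralizer $G_0$ of $\alpha$ is a
proper normal subgroup, of order $N_0$, say. Since the action is free, the
eigenvalues of $\alpha$ on $V\otimes\mathbf{C}$ are roots of unity of the
same order as $\alpha$. If $g^{-1}\alpha g=\alpha^s$, then $g$ carries the
eigenspace of $\lambda$ to that of $\lambda^s$. For $g\notin G_0$ we have
$\lambda^s\neq\lambda$ for every eigenvalue, and so $\mathrm{tr}\,g=0$.
For the same reason, an irreducible constituent $U$ of
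$V\otimes\mathbf{C}$ contains at least $N/N_0$ distinct eigenvalues of
$\alpha$. On the other hand, $U$ is spanned by the translates of one
eigenvector of $g$, and these lie on at most $N/\mathrm{ord}(g)$ lines.
Consequently $\mathrm{ord}(g)\leq N_0$.

Divide the elements outside $G_0$ into $N/N_0-1$ sets of $N_0$ elements.
To each element of the $l$th set apply (\ref{traceless}), with $k=N_0$ and
$\varphi=2\pi l/N$. The polygons so obtained make up the $N$th roots of
unity that are not $N_0$th roots of unity. By the induction hypothesis,
\[
T(G,V)<T(G_0,V)+H(N)-H(N_0)\leq H(N).
\]

Suppose next that every cyclic normal subgroup of $G$ is central. We use
the following classical facts about groups acting freely and orthogonally
on a sphere \cite{Wolf,Passman}. Their abelian subgroups are cyclic, and
their Sylow subgroups are cyclic or generalized quaternion. By a theorem
of Zassenhaus, a nonsolvable one has a subgroup of index at most two of
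the form $SL(2,5)\times B$, where $B$ has order prime to $30$, has cyclic
Sylow subgroups, and is solvable. Recall also that the Fitting subgroup of
a finite solvable group contains its own centralizer. From these facts we
deduce that \emph{$G$ has a central subgroup $Z$ such that $G/Z$ embeds in
the symmetric group $\mathfrak{S}_5$.}

If $G$ is solvable, its Fitting subgroup $\Phi$ is the product of a cyclic
group of odd order, which must be central, and a $2$-group $\Phi_2$. If
$\Phi_2$ were cyclic, $\Phi$ would be central and $G=\Phi$ would be
cyclic. A generalized quaternion group of order at least $16$ has a
characteristic cyclic subgroup that is not central. Hence $\Phi_2$ is the
quaternion group $Q_8$. The kernel $Z$ of the map
$G\to\mathrm{Aut}(Q_8)\cong\mathfrak{S}_4$ centralizes $\Phi$, and so it
is the center of $\Phi$. Being cyclic and normal, $Z$ is central in $G$.

If $G$ is not solvable, $B$ is normal in $G$, since it is characteristic
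in the subgroup $SL(2,5)\times B$. The Fitting subgroup of $B$ is cyclic
and normal in $G$, hence central, and therefore equals $B$. Thus
$Z=\{\pm1\}\times B$ is central, and $G/Z$ contains the alternating group
$\mathfrak{A}_5$ with index at most two. It is then $\mathfrak{A}_5$,
$\mathfrak{S}_5$ or $\mathfrak{A}_5\times\mathbf{Z}_2$. The last is
impossible, because its Sylow subgroup $\mathbf{Z}_2^3$ cannot be
generated by two elements. This establishes the embedding.

The maximal cyclic subgroups of $\mathfrak{S}_5$ are ten of order $6$,
fifteen of order $4$ and six of order $5$. As $50+45+24=119$, they
partition the nonidentity elements. Intersect them with $G/Z$ and take
preimages in $G$. We obtain subgroups $C_i$ that cover $G$ and meet
pairwise in $Z$. They are abelian, hence cyclic and proper. (Such cyclic
decompositions were used for the binary polyhedral groups in
Ref.~\cite{D1}.) With $N_i=|C_i|$ and $N_Z=|Z|$, we have
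$\sum_i(N_i-N_Z)=N-N_Z$. If $z$ generates $Z$, the symmetric operator
$z+z^{-1}$ commutes with $G$ and is therefore a scalar. By the equality
case for cyclic groups, $T(Z,V)=H(N_Z)$. The cyclic case and
(\ref{convex}) now give
\begin{align*}
T(G,V)&=H(N_Z)+\sum_i\big[T(C_i,V)-H(N_Z)\big]\\
&\leq H(N_Z)+\sum_i\big[H(N_i)-H(N_Z)\big]\\
&<H(N_Z)+\sum_i\frac{N_i-N_Z}{N-N_Z}\big[H(N)-H(N_Z)\big]=H(N).
\end{align*}
The proof of (\ref{key}) is complete.

We have shown that $\Theta_M(t)<\Theta_{L_N}(t)$ for all $t>0$, unless the
two spaces are isometric. The terms with $g=1$ cancel in the difference,
and Eqs.~(\ref{images}) and (\ref{free}) yield
\begin{equation}\label{difference}
{\cal F}(M)-{\cal F}(L_N)=\frac1{4\sqrt\pi}\sum_{q=-\infty}^\infty
\int_0^\infty t^{-3/2}e^{-at-q^2\beta^2/4t}
\big[\Theta_{L_N}-\Theta_M\big]dt>0 .
\end{equation}
The term $q=0$ alone is $E_0(M)-E_0(L_N)$. This proves (B). Integrating
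instead against $t^{-1}e^{\rho^2t}$, we find that $L_N$ is also the unique
minimizer of the zeta-regularized determinant of $\Delta$ among the space
forms of its volume.

It remains to consider large $N$. In the limit $a\to0$, Eq.~(\ref{F})
becomes $F=1/(2-2y)$, and so
\begin{equation}\label{conformal}
W_0(y)=(2-2y)^{-n},\qquad
\langle W_0(x\cdot gx)\rangle=\frac1{\det(1-g)},
\end{equation}
where $W_0$ stands for $W$ at $a=0$. For any $a$ and any $\epsilon>0$, the
part $t>\epsilon$ of the integral (\ref{W}) stays bounded as $y\to1$. On
the rest, $e^{-at}$ lies between $e^{-|a|\epsilon}$ and $e^{|a|\epsilon}$.
Hence $W/W_0\to1$ as $y\to1$, and this ratio lies between two positive
constants on $[-1,1)$. Dominated convergence in
$N^{-2n}\sum_{j=1}^{N-1}W(\cos(2\pi j/N))$ now gives
Eq.~(\ref{lensasym}). For a general group, the sum in (\ref{images}) is
comparable to
\[
D(G):=\sum_{g\neq1}\frac{1}{\det(1-g)} .
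\]
Sums of this kind are familiar in discrepancy theory and in the theory of
lattice rules \cite{Roth,Nied}, from which we borrow the dyadic counting
below. Finer two-dimensional asymptotics are discussed in
Refs.~\cite{Borda,HN}.

We show that $D(G)\geq\mathrm{const}\cdot N^2(\log N)^{n-1}$ for large
$N$. By Jordan's theorem, $G$ has an abelian, hence cyclic, subgroup whose
index is bounded in terms of $d$. All terms of $D$ are positive, so it is
enough to treat cyclic $G$. Let $\delta_{ij}>0$ be the distance from
$q_ij/N$ to the nearest integer, for $0<j<N$. Then $D(G)$ is comparable to
$\sum_j\prod_i\delta_{ij}^{-2}$. Choose the integer $J$ with
$2^J<N\leq2^{J+1}$, and define $u_j$ by
$2^{-u_j}=2^J\prod_i\delta_{ij}$.

Given nonnegative integers $k_1,\ldots,k_n$ with sum $J$, cut the unit
torus into $2^J$ boxes with sides $2^{-k_i}$. Two of the $N$ points
$(q_1j/N,\ldots,q_nj/N)$ fall in the same box. Their difference provides
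an index $j\neq0$ with $\delta_{ij}<2^{-k_i}$ for all $i$. In that case
$u_j>0$, and each $k_i$ lies in the interval of length $u_j$ ending at
$-\log_2\delta_{ij}$. A given $j$ therefore serves at most
$(u_j+1)^{n-1}\leq C_n4^{u_j}$ choices of the $k_i$, with $C_n$ a
constant. Counting all choices,
\[
\frac{J^{n-1}}{(n-1)!}\leq C_n\sum_j4^{u_j}
=C_n4^{-J}\sum_j\prod_i\delta_{ij}^{-2},
\]
as required. The upper bound in (C) follows from (\ref{images}) for large
$N$, and from (A) for the remaining $N\geq2$.

To see that it is sharp for $d=3$, let $q<N$ be consecutive Fibonacci
numbers and take $(q_1,q_2)=(1,q)$. The partial quotients of $q/N$ are at
most $2$. Hence $|y_1y_2|\geq N/4$ for all integers with
$y_2\equiv qy_1\pmod N$ and $0<|y_1|<N$. Up to a constant factor, $D(G)$
is the sum of $N^4(y_1y_2)^{-2}$ over such pairs with $|y_i|\leq N/2$.
Consider the cell $2^{k_i}\leq|y_i|<2^{k_i+1}$, $i=1,2$. It is empty
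unless $2^{k_1+k_2}>N/16$. Applying the same inequality to differences of
points, we see that it contains $O(2^{k_1+k_2}/N)$ of them. Its
contribution is thus $O(N^32^{-k_1-k_2})$. There are $O(\log N)$ cells for
each value of $k_1+k_2$, so $D(G)=O(N^2\log N)$. This completes the proof
of (C).

When $d=3$ and $a=0$, Eqs.~(\ref{images}) and (\ref{conformal}) reduce to
the known expression $E_0=[1/240-D(G)]/N$ \cite{DB,D2}. This gives
$E_0(\mathbf{RP}^3)=-7/240$, while (\ref{lensasym}) gives the leading term
of Dowker's value $-(N^4+10N^2-14)/720N$ for $L_N$ \cite{D1}. For $N=8$
one finds $16D=25$, $41$ and $105$ for the quaternionic space, the lens
space $L(8,3)$ and $L_8$, respectively, in accordance with (B). For
$N=120$ the highest energy can be identified as well. Cohn and Kumar
\cite{CK} proved that the vertices of the $600$-cell minimize the pair
energy among all sets of $120$ points on $\mathbf{S}^3$, for any potential
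that is completely monotonic in the squared chordal distance. By
(\ref{absmon}), $W$ is such a potential, and every orbit of the binary
icosahedral group is a $600$-cell. The Poincar\'e dodecahedral space
therefore has the highest Casimir energy among the spherical space forms
of its volume, for every mass and coupling.

For $\mu_{eff}^2\geq0$, Eq.~(\ref{sphere}) gives the sphere the sign
$(-1)^n$. Together with (A), this shows that the positive energy
(\ref{ET}) is exceptional: in this range, the only odd-dimensional
spherical space forms with positive Casimir energy are the spheres
$\mathbf{S}^3,\mathbf{S}^7,\mathbf{S}^{11},\ldots$ Statement (A) refers to
the renormalization of Refs.~\cite{ET,HRS}, since a finite local
counterterm would shift $E_0$ by a multiple of $1/N$. Statement (B) and
the growth rates in (C) do not depend on that choice. In even dimensions
the only space forms are $\mathbf{S}^d$ and $\mathbf{RP}^d$, so (B)
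settles the minimum problem at fixed volume for all spherical space forms
of dimension at least two. We have not determined the maximizer for
general $N$, nor whether the power of the logarithm in (C) is optimal for
$d\geq5$.

\end{document}
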